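# The minimal number of auxiliary variables for an electric charge in a monopole distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupriyanov and Szabo made the motion of an electric charge in a smooth distribution of magnetic charge Hamiltonian by adding six auxiliary variables. We show that two suffice. For arbitrary smooth magnetic and electric fields we construct a global eight-dimensional symplectic realisation of the magnetic monopole algebra, with a Hamiltonian that yields the Lorentz force, and this dimension is minimal. We then study Hamiltonian systems which contain the magnetic Lorentz flow as an invariant subsystem. Here twelve dimensions are necessary for every smooth field asymptotic to a Dirac monopole, for every non-zero smooth spherically symmetric field, and for generic fields of any prescribed non-zero density. In these cases the Hamiltonian always has at least three negative modes. For constant non-zero density the sharp lower bound is ten.

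## 1 Introduction and summary

A smooth density of magnetic charge obstructs the usual Hamiltonian description of a charged particle. Set the mass and electric charge to one, and let $P=\mathbb R^6$ have coordinates $(x,v)$. The magnetic monopole algebra

$$\{x^i,x^j\}=0,\qquad \{x^i,v_j\}=\delta^i{}_j,\qquad \{v_i,v_j\}=\varepsilon_{ijk}B^k(x) \tag{1.1}$$

violates the Jacobi identity wherever $\rho=\nabla\cdot B\neq0$, although the Lorentz equation

$$\ddot x=\dot x\times B(x)+E(x) \tag{1.2}$$

remains well posed. The problem arises both in non-geometric string theory [1] and in plasma physics [8]. Throughout, all fields are smooth on $\mathbb R^3$, and all manifolds and maps are smooth and finite-dimensional.

Kupriyanov and Szabo [13] restored the Jacobi identity by doubling the phase space. We call a structure of their kind a *Hamiltonian realisation*. It consists of a symplectic manifold $(S,\Omega)$, a Hamiltonian $\mathcal H$, and a submersion $\mathsf p=(x,\bar\pi):S\to P$ with a section $\mathsf s$. The brackets must satisfy

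$$\{\mathsf p^*F_1,\mathsf p^*F_2\}_S\circ\mathsf s=\{F_1,F_2\}\qquad\text{for all }F_1,F_2\in C^\infty(P), \tag{1.3}$$

and the curves $x(t)$ generated by $\mathcal H$ must solve (1.2), with all initial data occurring. Their realisation has dimension twelve. They also showed, for a family of quadratic Hamiltonians, that constraints setting the auxiliary position proportional to the physical one remove the effect of the monopoles.

The later extensions of the construction [12, 14] also double the dimension. In [14] this is built into the definition, which requires the section to be Lagrangian. The classical obstructions to a six-dimensional description concern the bracket (1.1) itself [8], or assume that the positions commute [5, 6]. Littlejohn, Morrison and Heninger [15] reduced the spherically symmetric motion to linear equations without using a symplectic structure. To our knowledge, the number of auxiliary variables that is really needed has not been determined. Our first result determines it.

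**Result A.** *For all $B$ and $E$ there is a Hamiltonian realisation of dimension eight. If $E$ is a gradient, it can be chosen so that $\bar\pi=\dot x$ on all of $S$. If $\rho\not\equiv0$, there is no realisation of smaller dimension.*

The doubled model has a further property: it contains the physical system as an invariant submanifold. Take $E=0$ and let $X$ be the vector field of (1.2) on $P$. A *dynamical embedding* is an immersion $\mathsf e$ of $P$ into a Hamiltonian system $(S,\Omega,\mathcal H)$ which carries $X$ to the Hamiltonian vector field. Nothing is assumed about the brackets or the form of $\mathcal H$. Let $d(B)$ be the least dimension of such an $S$. Then $d(B)\le12$, and $d(B)=6$ when $\rho\equiv0$. We call the points $(x,0)$, and their images in $S$, *rest states*.

**Result B.** *One has $d(B)=12$ in each of the following cases.*

1. *For some $\mu\ne0$, the difference $B-\mu x/|x|^3$ is $o(|x|^{-2})$ at infinity and its first derivatives are $o(|x|^{-3})$.*
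2. *$B$ is spherically symmetric and not identically zero.*
3. *$B$ lies in a certain $C^\infty$-open and dense subset of the fields with any prescribed density $\rho\not\equiv0$.*

*In these cases every dynamical embedding, of any dimension, has a rest state at which the Hessian of $\mathcal H$ has at least three negative and three positive eigenvalues.*

Case 1 includes the Coulomb field of every compactly supported density with non-zero total charge.

**Result C.** *If $\rho$ is a non-zero constant, then $d(B)\ge10$, and every dynamical embedding has a rest state at which the Hessian has at least two eigenvalues of each sign. The axial field $(0,0,\rho x^3)$ has $d(B)=10$. A field $(0,0,\phi(x^3))$ with $\phi$ positive and non-constant has $d(B)=8$.*

Thus all four values $6,8,10,12$ occur. The two main examples of [13], the fields $\rho x/3$ and $(0,0,\rho x^3)$, have the same density but different values of $d$.

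Several ingredients come from earlier work. Transporting a symplectic form along a flow is a known device in the inverse problem of mechanics [7, 10]. Adding a variable to repair the Jacobi identity was used for three-dimensional systems in [16]. Obstructing embeddings of flows by pulling back a differential form is in the spirit of [17], and our averages over the gyration are those of guiding centre theory [3, 11].

Section 2 proves Result A, using a construction given in Appendix A. Section 3 derives the equations obeyed by any dynamical embedding at the rest states. Sections 4 and 5 solve them to prove Results B and C. Section 6 draws the consequences for Hamiltonian reduction.

## 2 Symplectic realisation with two auxiliary variables

The brackets (1.1) come from the non-degenerate two-form

$$\omega=dv_i\wedge dx^i+\tfrac12\varepsilon_{ijk}B^k\,dx^i\wedge dx^j,\qquad d\omega=\rho\,dx^1\wedge dx^2\wedge dx^3,$$

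with the conventions $\iota_{X_F}\omega=-dF$ and $\{F_1,F_2\}=X_{F_2}F_1$. Write $E=-\nabla V+\tilde E$, taking $\tilde E=0$ if $E$ is a gradient and $V=0$ otherwise. In this section and in Appendix A we put

$$h=\tfrac12|v|^2+V,\qquad X=v\cdot\partial_x+(v\times B-\nabla V)\cdot\partial_v,$$

so that $\iota_X\omega=-dh$. Appendix A constructs a function $g(x)$ and a one-form $\alpha$ on $P$ such that

$$d(\omega+dg\wedge\alpha)=0\qquad\text{and}\qquad \alpha(X)<1. \tag{2.1}$$

**Symplectic structure.** On $P\times\mathbb R^2$, with coordinates $(z,q,\tau)$, define

$$\mathcal H=h+g+q,\qquad \Omega=\omega+dg\wedge\alpha+d(q\alpha)+d\mathcal H\wedge d\tau. \tag{2.2}$$

Then $\Omega$ is closed and $\iota_{\partial_\tau}\Omega=-d\mathcal H$. Rearranging gives

$$\Omega=(\omega-dh\wedge\alpha)+q\,d\alpha+d\mathcal H\wedge(d\tau+\alpha).$$

Describe a tangent vector by $\delta\mathcal H$ together with

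$$\eta=\delta z-\alpha(\delta z)X,\qquad \nu=\delta\tau+\alpha(\delta z).$$

These are linear coordinates on the tangent space because $\alpha(X)\neq1$. From $\iota_X\omega=-dh$ we get $\omega(\eta_1,\eta_2)=(\omega-dh\wedge\alpha)(\delta z_1,\delta z_2)$. Hence at $q=0$,

$$\Omega=\omega(\eta_1,\eta_2)+\delta\mathcal H_1\,\nu_2-\delta\mathcal H_2\,\nu_1, \tag{2.3}$$

which is non-degenerate.

**Dynamics.** Let $\Phi_\tau$ be the flow on $P$ of the full equation (1.2). Let $S\subset P\times\mathbb R^2$ be the open set on which $\Omega$ is non-degenerate and $\Phi_\tau(z)$ is defined. Writing $\Phi_\tau(z)=(x_\tau,v_\tau)$, set

$$\mathsf p(z,q,\tau)=\big(x_\tau,\ v_\tau-\tau\tilde E(x_\tau)\big),\qquad \mathsf s(z)=(z,0,0). \tag{2.4}$$

For fixed $(q,\tau)$ the map $\mathsf p$ is a local diffeomorphism in $z$. It is therefore a submersion, with section $\mathsf s$. The Hamiltonian flow is translation in $\tau$. So the position $x_\tau$ solves (1.2), every initial condition occurs, and $\bar\pi=\dot x$ when $\tilde E=0$.

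**Brackets.** Along the section,

$$d\mathsf p=\delta z+\delta\tau\,X=\eta+\nu X,\qquad d(\mathsf p^*F)=dF(\eta)+(XF)\,\nu .$$

By (2.3), the covector $\nu$ has zero bracket with itself and with the components of $\eta$. The components of $\eta$ have the brackets defined by $\omega$. This proves (1.3).

Finally, any realisation has even dimension at least six. In dimension six, $\mathsf s$ is an open embedding, and (1.3) forces the Jacobi identity for (1.1), so that $\rho\equiv0$. This completes the proof of Result A.

The variable $\tau$ is a clock, which runs even when the particle is at rest. The projection (2.4) also involves the flow, so it does not help in integrating (1.2). We now turn to descriptions in which a particle at rest is represented by an equilibrium.

## 3 Dynamical embeddings and invariant two-forms

From now on $E=0$ and $X=v\cdot\partial_x+(v\times B)\cdot\partial_v$. The Hamiltonian of [13] is $2(p+\frac12\tilde x\times B)\cdot\tilde p$. In the canonical variables $v=2\tilde p$ and $y=-\tilde x/2$ it reads

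$$\mathcal H=p\cdot v+y\cdot(v\times B),\qquad \Omega=dp_i\wedge dx^i+dy_i\wedge dv^i. \tag{3.1}$$

This is the cotangent lift of $X$ (see [2, 4]). The submanifold $p=y=0$ gives a dynamical embedding, so $d(B)\le12$.

For an arbitrary dynamical embedding put $\sigma=\mathsf e^*\Omega$ and $H=\mathsf e^*\mathcal H$. Then

$$d\sigma=0,\qquad \iota_X\sigma=-dH,\qquad L_X\sigma=0,\qquad XH=0. \tag{3.2}$$

The kernel of $\sigma$ at a point lies in the symplectic orthogonal of a six-dimensional subspace. That orthogonal has dimension $\dim S-6$, so at every point of $P$,

$$\dim S\ \ge\ 12-\operatorname{rank}\sigma. \tag{3.3}$$

We shall bound this rank at the rest states.

**Invariance equations.** For $u\in\mathbb R^3$ let $\hat u$ be the antisymmetric matrix with $\hat u\xi=\xi\times u$, and write $\nabla_u=u\cdot\partial_x$. Put $R=\hat B$, so that $[\hat u,R]=\widehat{B\times u}$. Parametrise tangent vectors to $P$ by $\delta x=\xi$ and $\delta v=R\xi+\zeta$. The vector $X$ then has components $(\xi,\zeta)=(v,0)$, and the linearised flow is

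$$\dot\xi=R\xi+\zeta,\qquad \dot\zeta=D\xi,\qquad D\xi:=v\times\nabla_\xi B-\xi\times\nabla_vB.$$

Write

$$\sigma=\xi_1\cdot N\xi_2+\zeta_1\cdot G\xi_2-\zeta_2\cdot G\xi_1+\zeta_1\cdot C\zeta_2, \tag{3.4}$$

where $N,G,C$ are smooth matrix functions on $P$, with $N$ and $C$ antisymmetric. Differentiating (3.4) along the linearised flow turns $L_X\sigma=0$ into

$$\begin{aligned}
XN+[N,R]+D^TG-G^TD&=0,\\
XG+N+GR+CD&=0,\\
XC+G-G^T&=0.
\end{aligned} \tag{3.5}$$

Evaluating $\iota_X\sigma=-dH$ on $(0,\zeta)$ gives

$$\partial H/\partial v=Gv. \tag{3.6}$$

A subscript on $N,G,C$ or $H$ will denote the Taylor term of that degree in $v$. Since $X$ vanishes at $v=0$, the term $H_0$ is constant and $H_1=0$. By (3.6), $G_0$ is symmetric and $H_2=\frac12v\cdot G_0v$. We write $C_0=\hat k$ for a smooth vector field $k$ on $\mathbb R^3$.

**Signature.** At a rest state let $\mathcal Q$ be the Hessian of $\mathcal H$, and let $A$ be the linearised Hamiltonian vector field. They have the same kernel. On the vectors $d\mathsf e(0,\zeta)$ the form $\mathcal Q$ restricts to $G_0$. Moreover $A$ is injective on these vectors, because the linearised flow has $\dot\xi=\zeta$ there.

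Thus $\ker G_0$ gives a totally isotropic subspace for $\mathcal Q$ which meets $\ker\mathcal Q$ trivially. The numbers $n_\pm$ of positive and negative eigenvalues of $\mathcal Q$ therefore obey

$$n_\pm\ \ge\ \dim\ker G_0. \tag{3.7}$$

**Transport along field lines.** On $O=\{B\neq0\}$ put

$$\beta=|B|,\qquad b=B/\beta,\qquad \theta=\nabla\cdot b.$$

A prime denotes $\nabla_b$, so that $\rho=\beta'+\beta\theta$.

At $v=0$ the second equation of (3.5) gives $N_0=-G_0R$. Antisymmetry of $N_0$ then forces $G_0$ to commute with $R$. On $O$ it follows that

$$G_0=a\,bb^T+c\,(1-bb^T),\qquad N_0=-cR \tag{3.8}$$

for smooth functions $a$ and $c$. Set $f=c+B\cdot k$. Since $a$ and $c$ are eigenvalues of $G_0$, the functions $a,c,f$ are bounded on bounded subsets of $O$. We claim that

$$a'=0,\qquad c'=\theta(c-a),\qquad \beta c'=\rho c,\qquad \nabla\cdot(fB)=0. \tag{3.9}$$

For the last equation, restrict $\sigma$ to the submanifold $v=0$, whose tangent vectors have $\zeta=-R\xi$. Using $k\cdot(R\xi_1\times R\xi_2)=(k\cdot B)\,B\cdot(\xi_1\times\xi_2)$, the restriction is $fB\cdot(\xi_1\times\xi_2)$. It is closed, which gives $\nabla\cdot(fB)=0$.

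For the other equations, split $X=Y+\nabla_v$, where $Y=Rv\cdot\partial_v$ rotates $v$ about $b$. Every $Y$-derivative vanishes at $v=b$. It also has zero average $\langle\,\cdot\,\rangle$ over these rotations.

The cubic part of $XH=0$ is $YH_3+\nabla_vH_2=0$, where $H_2=\frac12c|v|^2+\frac12(a-c)(b\cdot v)^2$. Write $v=ub+v_\perp$ and use $\langle v\cdot\nabla_vb\rangle=\frac12\theta|v_\perp|^2$. Averaging gives

$$0=\langle\nabla_vH_2\rangle=\tfrac12u^3a'+\tfrac12u|v_\perp|^2\big(c'+(a-c)\theta\big),$$

which proves the first two equations of (3.9).

The part of (3.5) linear in $v$ is

$$YN_1+\nabla_vN_0+[N_1,R]+D^TG_0-G_0D=0, \tag{3.10a}$$

$$YG_1+\nabla_vG_0+N_1+G_1R+\hat kD=0, \tag{3.10b}$$

$$YC_1+\nabla_v\hat k+G_1-G_1^T=0. \tag{3.10c}$$

At a given point choose oriented Cartesian axes $e_1,e_2,e_3=b$, and take the $(1,2)$ entry of (3.10a) at $v=b$. Since $e_1\cdot\hat ue_2=u\cdot b$, the commutator drops out and $\nabla_bN_0$ contributes $-(c\beta)'$. Also

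$$e_2\cdot De_1=\partial_1B_1+\partial_3B_3,\qquad e_1\cdot De_2=-\partial_2B_2-\partial_3B_3,$$

so the last two terms contribute $c(\rho+\beta')$. This gives $\beta c'=\rho c$ and completes the proof of (3.9).

In terms of $j=c/\beta$ and $n=c-a$, the equations (3.9) imply

$$j'=\theta j,\qquad n'=\theta n,\qquad \rho j=\theta n,\qquad \beta f'=-\rho f. \tag{3.11}$$

In particular, the vanishing of $G_0$ or of $f$ propagates along field lines. Differentiating the third relation gives $\rho'j=\theta'n$. Hence

$$G_0=0\qquad\text{wherever}\qquad \Delta:=\rho\,\theta'-\theta\rho'\neq0. \tag{3.12}$$

**The remaining component.** Suppose that $G_0=0$ and $\theta\neq0$ on an open subset of $O$. There $N_0=0$ and $f=B\cdot k$, and it remains to determine $k$.

The vector $\xi=b\times v$ satisfies $Y\xi=R\xi$. Applying (3.10a) and (3.10b) to it gives

$$Y(N_1\xi)=RN_1\xi,\qquad Y(G_1\xi)+N_1\xi+(D\xi)\times k=0.$$

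Average over the unit vectors $v\perp b$. For all of them $D\xi$ has the same value

$$W=e_1\times\partial_2B-e_2\times\partial_1B=\rho\,b-\nabla\beta.$$

The first equation shows that $\langle N_1\xi\rangle$ is parallel to $b$, and the second then shows that $W\times k$ is parallel to $b$. But $W\times k$ is orthogonal to $W$, and $W\cdot b=\beta\theta\neq0$. So $W\times k=0$, that is,

$$\beta k=f\,w,\qquad w:=\frac{\rho\,b-\nabla\beta}{\beta\theta}. \tag{3.13}$$

Combining this with (3.3) and (3.7) gives the criterion used below.

> $(\ast)$ If $G_0=0$ near a point $x\in O$ at which $\theta\ne0$ and $f=0$, then $\sigma$ vanishes at $(x,0)$. Hence $\dim S\ge12$, and $n_\pm\geq3$ at this rest state.

For generic fields we need one more equation on the same open set. Since $H_2=0$ there, $H_3$ is invariant under rotations about $b$. Now evaluate everything at $v=b$. Equation (3.6) shows that $G_1b$ is parallel to $b$, and (3.10a) shows that $N_1$ is a multiple of $R$.

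Let $\xi\perp b$. Equation (3.10b) gives $b\cdot G_1R\xi=-b\cdot\hat kD\xi$, and (3.10c) gives $b\cdot G_1R\xi=-b\cdot\hat k'R\xi$. Expanding the double vector products,

$$b\cdot\hat k'R\xi=\beta\,\xi\cdot k',\qquad b\cdot\hat kD\xi=-\beta\,k\cdot\nabla_\xi b-\beta'\,\xi\cdot k.$$

Therefore $\xi\cdot(\beta k)'+\beta k\cdot\nabla_\xi b=0$. Inserting (3.13) and $\beta f'=-\rho f$, we obtain

$$f\,\Gamma=0,\qquad \Gamma(\xi):=\xi\cdot\Big(w'-\frac\rho\beta\,w\Big)+w\cdot\nabla_\xi b\quad(\xi\perp b). \tag{3.14}$$

## 4 Fields that force doubling

We now prove Result B by checking $(\ast)$ in each of its cases. The substitutions $v\mapsto-v$ and $\mathcal H\mapsto-\mathcal H$ turn a dynamical embedding for $B$ into one for $-B$, so we may choose the overall sign of $B$.

**Smoothed Dirac monopoles.** Take $\mu>0$ and write $r=|x|$, $e_r=x/r$. The hypothesis gives

$$b=e_r+o(1),\qquad \theta=\frac{2+o(1)}r,\qquad \rho=o(r^{-3}).$$

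Choose $r_0$ so that $B\ne0$, $b\cdot e_r>\frac12$ and $\theta>0$ for $r\ge r_0$. Let $U\subset O$ be the open set swept out by the field lines through the sphere $r=r_0$. All of these lines run to infinity, where $\rho/\theta\to0$.

By (3.11), along each line $(j,n)$ is a positive multiple of a constant vector $(j_0,n_0)$ with $n_0=(\rho/\theta)j_0$. Letting $r\to\infty$ gives $n_0=0$. So on $U$ we have $c'=0$ and $\rho c=0$. Thus $\nabla\cdot(\psi B)=0$ on $U$ for both $\psi=c$ and $\psi=f$.

Let $\varphi_t$ be the flow of $B$. As $B$ points strictly outwards on the sphere, the map $(y,t)\mapsto\varphi_{-t}(y)$ is an injective local diffeomorphism from $\{r=r_0\}\times(0,\infty)$ into the ball $r<r_0$. The flow preserves the measure $|\psi|\,d^3x$ on $U$. Its pullback is therefore

$$|\psi(y)|\,\big(B(y)\cdot e_r\big)\,dS(y)\,dt,$$

which is independent of $t$. The total mass is finite because $\psi$ is bounded in the ball, so $\psi$ vanishes on the sphere. Hence $G_0=0$ and $f=0$ throughout $U$, and $(\ast)$ applies at every point of the sphere.

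**Spherically symmetric fields.** Let $B=\phi(r)e_r$, so that $\phi(0)=0$. On $O$ we have

$$\theta=\pm\frac2r,\qquad \Delta=-\frac2{r^2}\,\partial_r(r\rho).$$

Suppose that $\Delta\equiv0$ on $O$. Then $\partial_r(r\rho)$ vanishes on the closure of $O$, and it also vanishes outside that closure, where $B=0$. So $r\rho$ is constant. Smoothness at the origin then gives $\rho\equiv0$, and hence $B\equiv0$.

For a non-zero field there is thus a point of $O$ with $\Delta\ne0$, and $G_0=0$ near it by (3.12). Follow the radius inwards from this point until $\phi$ first vanishes. Along this segment $fr^2\phi$ is constant by (3.9). Since $f$ is bounded and $r^2\phi\to0$, the constant is zero. So $f=0$ at the point, and $(\ast)$ applies.

**Generic fields.** By (3.12) and (3.14), the criterion $(\ast)$ applies at any point where

$$B\neq0,\qquad\theta\neq0,\qquad\Delta\neq0,\qquad\Gamma\neq0. \tag{4.1}$$

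This is an open condition on the two-jet of $B$. Fix $\rho$ and a point $x_0$ with $\rho(x_0)\neq0$. We show that (4.1) holds at $x_0$ for a dense set of fields with density $\rho$.

The two-jets at $x_0$ of such fields form an affine space. Any small change of jet within this space is obtained by adding the curl of a small polynomial vector potential, cut off near $x_0$. The jets with $B(x_0)\neq0$ form a connected dense open subset, on which $\theta\,\Delta\,|\theta^2\Gamma|^2$ is real analytic. It therefore suffices to exhibit one jet satisfying (4.1).

Let $r$ be the distance from another point $x_1$, and take $B=\beta e_r$ near $x_0$. The density is $\rho$ when $\partial_r(r^2\beta)=r^2\rho$. We are free to choose the positive values of $\beta$ on the sphere through $x_0$. Then

$$\theta=\frac2r,\qquad \Delta=-\frac2{r^2}(\rho+r\,\partial_r\rho),\qquad w=e_r-\frac r2\nabla_\perp\log\beta,$$

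where $\nabla_\perp$ is the gradient along the spheres. For $x_1$ close to $x_0$ we have $\Delta(x_0)\neq0$.

The operators $\partial_r$ and $r\nabla_\perp$ commute, $\partial_r\log\beta=\rho/\beta-2/r$, and $\nabla_\xi b=\xi/r$ for $\xi\perp b$. These give

$$\Gamma(\xi)=\frac1{2\beta}\Big[\Big(\frac{2r\rho}\beta-1\Big)\nabla_\xi\beta-r\,\nabla_\xi\rho\Big].$$

This is non-zero at $x_0$ for a suitable choice of $\beta(x_0)$ and $\nabla_\perp\beta(x_0)$. The proof of Result B is complete.

## 5 Uniform densities and axial fields

**Uniform densities.** Let $\rho>0$ be constant, with no other assumption on $B$. We show that there is a rest state at which $\operatorname{rank}\sigma\le2$ and $\operatorname{rank}G_0\le1$. By (3.3) and (3.7), this proves the first statement of Result C.

If $G_0$ vanishes at some point of $O$, only the last term of (3.4) survives there, and we are done. Otherwise (3.12) gives $\theta'=0$ on $O$. Along each field line $\theta$ is then constant and

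$$\beta'=\rho-\theta\beta. \tag{5.1}$$

We claim that $\theta\equiv0$.

Suppose first that $\theta\ge\theta_0>0$ on a small ball in $O$. By (5.1), $\beta$ stays between its initial value and $\rho/\theta$, so the field lines from this ball continue forwards for all arc lengths $l$. The flow of $b$ multiplies the volume of the ball by at least $e^{\theta_0l}$. Yet the image stays within distance $l$ of the ball, and so has volume $O(l^3)$. This contradiction shows that $\theta\le0$ on $O$.

Now $\beta'\ge\rho$. Followed backwards, each field line therefore reaches a zero $x_0$ of $B$ after a finite length. Measuring $l$ from $x_0$, we have $\beta\geq\rho l$ and $\beta=\rho l+O(l^2)$. Consider

$$Q=\rho|B|^2-B\cdot\nabla_BB.$$

This function is smooth on $\mathbb R^3$. It equals $\beta^3\theta$ on $O$ and vanishes elsewhere, so $Q\le0$.

Let $M$ be the Jacobian matrix of $B$ at $x_0$. The quadratic Taylor term of $Q$ gives $\rho|y|^2-y\cdot My\le0$ for all $y\in\operatorname{im}M$. Summing over an orthonormal basis of $\operatorname{im}M$ yields

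$$\rho\operatorname{rank}M\le\operatorname{tr}M=\rho.$$

Hence $M$ has rank one and eigenvalues $\rho,0,0$.

For such a zero, the strong unstable manifold theorem [9] says that the orbits converging to $x_0$ exponentially as $t\to-\infty$ lie, near $x_0$, on a smooth curve passing through $x_0$. Our field line is such an orbit, since $dl/dt=\beta\ge\rho l$. On this curve $Q$ is a smooth non-positive function of the signed arc length $l$. Its Taylor expansion, read off from $l>0$, is $\theta\rho^3l^3+O(l^4)$. This forces $\theta=0$ and proves the claim.

With $\theta=0$ and $\beta=\rho l$, the equations (3.11) say that $c=0$ and that $fl$ is constant along each line. Since $f$ is bounded near $x_0$, we get $f=0$. Thus

$$N_0=0,\qquad G_0=a\,bb^T,\qquad k\perp b.$$

The two-form (3.4) is now divisible by the one-form $b\cdot\zeta$, so its rank is at most two, as required.

**Axial fields.** Let $B=(0,0,\phi(x^3))$. On $\mathbb R^{10}$ take

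$$\begin{aligned}
\Omega&=dp_i\wedge dx^i+dy_1\wedge dv^1+dy_2\wedge dv^2,\\
\mathcal H&=\tfrac12p_3^2+p_1v^1+p_2v^2+\phi(x^3)\,(y_1v^2-y_2v^1).
\end{aligned} \tag{5.2}$$

The submanifold $p_1=p_2=y_1=y_2=0$ is invariant, and with $p_3=v^3$ it carries the Lorentz flow. So $d(B)\le10$, with equality for $\phi=\rho x^3$ by the lower bound just proved.

Now let $\phi$ be positive and non-constant. Then $\theta=0$, and (3.11) gives $c=0$ wherever $\rho\neq0$. At such a rest state the vectors $(\xi,0)$ with $\xi\perp b$ lie in the kernel of $\sigma$. Hence $d(B)\ge8$.

For the matching upper bound we construct an exactly conserved guiding centre. Write $s=x^3$ and $u=v^3$. The complex function

$$Z=x^1+ix^2+\Psi(s,u)\,(v^1+iv^2)$$

is conserved provided that

$$1-i\phi\Psi+u\,\partial_s\Psi=0. \tag{5.3}$$

This equation has the formal solution $\sum_m u^m\Psi_m(s)$, where $\Psi_0=1/(i\phi)$ and $\Psi_{m+1}=\partial_s\Psi_m/(i\phi)$. By Borel's lemma this is the Taylor series in $u$ of a smooth function $\tilde\Psi$. Its error $\epsilon(s,u)$ in (5.3) vanishes to infinite order at $u=0$. Put

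$$\Psi=\tilde\Psi-\frac1u\int_0^s\exp\Big(\frac iu\int_{t}^s\phi\Big)\,\epsilon(t,u)\,dt.$$

The exponential has modulus one, and each derivative costs only a finite power of $1/u$. So the correction extends smoothly by zero to $u=0$, and $\Psi$ solves (5.3).

Use $(Z,x^3,v)$ as global coordinates on $P$. In (5.2), discard $x^1,x^2,p_1,p_2$ and the terms containing them. Adjoin $(\operatorname{Re}Z,\operatorname{Im}Z)$ as a canonical pair which does not appear in $\mathcal H$. The submanifold $y_1=y_2=0$ then gives a dynamical embedding in $\mathbb R^8$. This completes the proof of Result C.

## 6 Hamiltonian reduction and negative modes

Impose any constraints on the doubled model (3.1), linear or not, and of first or second class. Suppose that the reduced phase space is a smooth symplectic manifold whose Hamiltonian flow still contains the Lorentz flow as a subsystem. This is a dynamical embedding. So for the fields of Result B, *not even one canonical pair can be eliminated*, and starting from a different extended model does not help. In particular, for these fields and for every non-zero uniform density, no symplectic form on $P$ makes the Lorentz flow Hamiltonian, even if the positions are allowed not to commute.

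The kinetic term of [13] has signature $(3,3)$. Result B shows that, for the same fields, its three negative directions cannot be removed by changing the embedding or by adding finitely many further variables. The rest states can never all be local minima of the Hamiltonian.

The lower bounds use smoothness at $v=0$, so they make no claim about descriptions that exclude slow particles. We have also not determined $d(B)$ for every field. In particular, we do not know whether $d(B)=6$ implies $\nabla\cdot B=0$ outside the classes treated here.

## Appendix A: Construction of $g$ and $\alpha$

If only speeds below some $v_{\max}$ are of interest, then (2.1) has the explicit solution

$$\alpha=\frac{\tanh x^2}{v_{\max}}\,dx^3,\qquad g=v_{\max}\cosh^2(x^2)\int_0^{x^1}\rho(t,x^2,x^3)\,dt.$$

To solve it on all of $P$ we proceed in three steps.

**Choice of $g$.** Let $\mathcal V$ be the space of functions $e^{-|x|^2}$ times a polynomial of degree at most seven. For $\gamma\in\mathcal V$ put $g=x^1+\gamma$.

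At a point $z=(x,v)$ with $v\ne0$, the trajectory is locally an embedded curve in $\mathbb R^3$, and $\mathcal V$ realises every seven-jet at $x$. Hence the map $\gamma\mapsto(X^mg(z))_{m=1}^7$ is onto $\mathbb R^7$. The pairs $(z,\gamma)$ with $v\neq0$ at which all seven derivatives vanish therefore form a submanifold of dimension $\dim\mathcal V-1$. Its projection to $\mathcal V$ has measure zero.

Choose $\gamma$ outside this projection and so small that $|\partial_1\gamma|<\frac12$. Then $(g,x^2,x^3)$ are global coordinates on $\mathbb R^3$. Moreover, no trajectory arc through a point with $v\neq0$ is contained in the closed set $\Sigma=\{Xg=0\}$.

**Closedness.** In these coordinates write $d\omega=\tilde\rho\,dg\wedge dx^2\wedge dx^3$, and set

$$\alpha_0=\Big(\int_0^{x^2}\tilde\rho(g,t,x^3)\,dt\Big)\,dx^3.$$

Then $dg\wedge d\alpha_0=d\omega$. So the first condition of (2.1) holds for

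$$\alpha=\alpha_0+du+\kappa\,dg$$

with arbitrary $u,\kappa\in C^\infty(P)$.

**The inequality.** The set $K=\Sigma\cap\{\alpha_0(X)\ge1\}$ is closed and does not meet $v=0$. For $z\in K$ take a flow box inside the unit ball about $z$, with coordinates $(t,y)$ centred at $z$ and $X=\partial_t$.

By the choice of $g$, the flow box contains an open product $I\times U$ disjoint from $\Sigma$, where $0\in U$ and $I$ is an interval not containing $0$. Choose a compactly supported function $\chi(t)$ with $\dot\chi(0)<0$ and $\dot\chi\le0$ outside $I$. Choose also a bump function $\psi(y)\ge0$ supported in $U$ with $\psi(0)>0$. A large positive multiple $u_z$ of $\chi\psi$ satisfies

$$Xu_z\le0\ \text{ on }\Sigma,\qquad \alpha_0(X)+Xu_z<1\ \text{ near }z.$$

Cover each compact set $K\cap\{m\le|z|\le m+1\}$ by finitely many of these neighbourhoods. Let $u$ be the locally finite sum of the corresponding functions $u_z$. Then $\alpha_0(X)+Xu<1$ on all of $\Sigma$.

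It remains to arrange that

$$\alpha(X)=\alpha_0(X)+Xu+\kappa\,Xg<1$$

everywhere. Near a point of $\Sigma$ this holds with $\kappa=0$. Near any other point it holds with a suitable constant $\kappa$, since $Xg\ne0$ there. The condition is convex in $\kappa$, so a partition of unity gives a global solution. This proves (2.1).

## References

[1] I. Bakas and D. Lüst, "Three-cocycles, nonassociative star products and the magnetic paradigm of $R$-flux string vacua," JHEP **1401** (2014) 171.

[2] H. Bateman, "On dissipative systems and related variational principles," Phys. Rev. **38** (1931) 815.

[3] J.W. Burby and J. Squire, "General formulas for adiabatic invariants in nearly-periodic Hamiltonian systems," arXiv:2005.00634.

[4] R. Cardona and F. Presas, "An $h$-principle for embeddings transverse to a contact structure," arXiv:2211.03713.

[5] J.F. Cariñena, L.A. Ibort, G. Marmo and A. Stern, "The Feynman problem and the inverse problem for Poisson dynamics," Phys. Rept. **263** (1995) 153.

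[6] F.J. Dyson, "Feynman's proof of the Maxwell equations," Amer. J. Phys. **58** (1990) 209.

[7] D.M. Gitman and V.G. Kupriyanov, "On the action principle for a system of differential equations," arXiv:0710.4532.

[8] J.M. Heninger and P.J. Morrison, "Hamiltonian nature of monopole dynamics," Phys. Lett. A **384** (2020) 126101.

[9] M.W. Hirsch, C.C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583** (Springer, 1977).

[10] S. Hojman and L.F. Urrutia, "On the inverse problem of the calculus of variations," J. Math. Phys. **22** (1981) 1896.

[11] M. Kruskal, "Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic," J. Math. Phys. **3** (1962) 806.

[12] V.G. Kupriyanov, "Recurrence relations for symplectic realization of (quasi)-Poisson structures," arXiv:1805.12040.

[13] V.G. Kupriyanov and R.J. Szabo, "Symplectic realisation of electric charge in fields of monopole distributions," arXiv:1803.00405.

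[14] V.G. Kupriyanov and R.J. Szabo, "Symplectic embeddings, homotopy algebras and almost Poisson gauge symmetry," arXiv:2101.12618.

[15] R. Littlejohn, P. Morrison and J. Heninger, "Charged particle motion in spherically symmetric distributions of magnetic monopoles," arXiv:2206.05822.

[16] N. Sato, "Poissonization of three dimensional nonholonomic dynamics with the method of extension," arXiv:1806.05003.

[17] T. Tao, "On the universality of potential well dynamics," Dyn. Partial Differ. Equ. **14** (2017) 219.
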